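\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\bin}{\mathbf{Bin}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\epsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Spanning-tree packing in random subgraphs of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum number $T$ of edge-disjoint spanning trees in a random subgraph of a $D$-regular graph $H$ on $n$ vertices. For $H=K_n$, Gao, P\'erez-Gim\'enez and Sato proved that with high probability $T=\min\{\delta,\lfloor m/(n-1)\rfloor\}$, where $\delta$ and $m$ are the minimum degree and the number of edges of the subgraph. We prove this formula for every $D\ge3$, simultaneously at all steps of the random subgraph process, provided that all cuts of $H$ other than vertex stars have more than $D$ edges and that every large set of $s\le n/2$ vertices is left by at least $CD\sqrt{s\log s}$ edges. Here $C$ is an absolute constant. This covers the hypercube, expanders of large degree, and tori of dimension at least three. We also show that the bound $CD\sqrt{s\log s}$ is best possible up to the value of $C$.
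\end{abstract}

\section{Introduction}

\paragraph{STP number:}
The largest number of edge-disjoint spanning trees in a graph $G$ is called its spanning-tree packing (STP) number and is denoted by $T(G)$. A spanning tree meets every vertex and has $n-1$ edges. Hence a graph with $n$ vertices, $m(G)$ edges and minimum degree $\delta(G)$ satisfies
\begin{equation}\label{eq:trivial}
T(G)\le\min\big\{\delta(G),\lfloor m(G)/(n-1)\rfloor\big\}.
\end{equation}
The corresponding covering parameter is the arboricity $A(G)$, the least number of forests whose union is $G$. Both have min-max descriptions, due to Tutte~\cite{Tutte} and Nash-Williams~\cite{NW61,NW64}.

\paragraph{STP number of a random graph:}
Gao, P\'erez-Gim\'enez and Sato~\cite{GPS} proved that, for every $p$, the Erd\H os--R\'enyi graph $G(n,p)$ a.a.s.\footnote{Asymptotically almost surely, that is, with probability tending to $1$ as $n\to\infty$.} attains equality in~\eqref{eq:trivial}. They also proved that a.a.s.\ equality holds throughout the random graph process, and that the two terms of the minimum change places at $p\sim\beta\log n/n$, where $\beta=2/\log(e/2)$. Particular ranges of $p$ had been treated by Palmer and Spencer~\cite{PS}, by Catlin, Chen and Palmer~\cite{CCP}, and by Chen, Li and Lian~\cite{CLL}. In all these results the edges are sampled from the complete graph.

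\paragraph{Outline of our contribution:}
We replace the complete graph by a $D$-regular host graph, and determine up to a constant factor how much edge expansion guarantees the same exact formula. Expansion $CD\sqrt{s\log s}$ for sets of size $s$ is enough (see \textbf{Theorem~\ref{thm:main}}), and $cD\sqrt{s\log s}$ is not (see \textbf{Theorem~\ref{thm:sharp}}). For comparison, the expansion of the complete graph is of order $Ds$. We deduce the exact arboricity whenever $\delta\ge m/(n-1)$ (see \textbf{Corollary~\ref{cor:arb}}), and we locate the change of regime in the hypercube (see \textbf{Corollary~\ref{cor:cube}}).

The main difficulty is the following. A union of $k$ edge-disjoint spanning trees has no subgraph denser than itself. So the random surplus of edges inside each set $S$ has to be dominated by the number of edges leaving $S$. This number may be far smaller than $|S|$, and then a union bound over all sets is of no use. The same competition between volume and boundary underlies the argument of Imry and Ma~\cite{IM} for the random-field Ising model, and Fisher, Fr\"ohlich and Spencer~\cite{FFS} handled it on the lattice by approximating a set by unions of cubes of increasing size. We also use a chain of approximations, but we build it from the isoperimetric inequality alone, and we must avoid any unbounded loss in doing so.

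Several ideas are borrowed. The choice of approximating sets follows the interpolation method of van Handel~\cite{vH}. We count them by predicting a random set from a few of its vertices, in the spirit of Haussler~\cite{Haussler}, and we select these vertices by the reverse greedy rule studied in~\cite{CKY}. One further count uses dominating sets, as in the work of Sapozhenko~\cite{Sap}. The separate treatment of light vertices comes from~\cite{GPS}.

\paragraph{Related work:}
For a general host $H$, Karger's sampling theorem~\cite{Karger} gives the STP number of a random subgraph up to a factor $1+o(1)$ when $pT(H)/\log n\to\infty$. Exact hitting-time results are known for other properties with a fixed parameter $k$. Diskin and Geisler~\cite{DG} showed that $k$-connectivity arrives together with minimum degree $k$ in a class of regular expanding hosts that includes the hypercube. Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO} showed that $k$ edge-disjoint Hamilton cycles arrive in the hypercube together with minimum degree $2k$. These results supply only about $\delta/2$ spanning trees, and only for bounded $\delta$. For the complete host there are analogues of~\cite{GPS} for arborescences~\cite{HPS} and for rigidity~\cite{PP}. Our construction for Theorem~\ref{thm:sharp} is modelled on the diamond graphs, whose isoperimetry was studied by Baudier, Gartland and Schlumprecht~\cite{BGS}.

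\section{Main results}\label{sec:results}

Let $H$ be a simple $D$-regular graph on a set $V$ of $n$ vertices, where $D$ may depend on $n$. For $S\subseteq V$, let $\partial S$ be the set of edges of $H$ with exactly one end in $S$. The random subgraph $H_p$ keeps each edge of $H$ independently with probability $p$. The \emph{random subgraph process} $G_0,G_1,\dots,G_{Dn/2}$ starts with the empty graph on $V$ and adds the edges of $H$ one at a time, in uniformly random order. Logarithms are natural, and we write $L=\log n$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every constant $s_0$. Let $3\le D\le n-1$, and let $H$ be a $D$-regular graph on $n$ vertices such that
\begin{itemize}
\item[(H1)] $|\partial S|>D$ whenever $2\le|S|\le n/2$; and
\item[(H2)] $|\partial S|\ge CD\sqrt{|S|\log|S|}$ whenever $s_0\le|S|\le n/2$.
\end{itemize}
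Then a.a.s., simultaneously for all $0\le m\le Dn/2$,
\[
T(G_m)=\min\big\{\delta(G_m),\lfloor m/(n-1)\rfloor\big\}.
\]
In particular, for every $p=p(n)\in[0,1]$, a.a.s.\ $H_p$ attains equality in~\eqref{eq:trivial}.
\end{thm}

\paragraph{Remark:}
(a) The case $H=K_n$ is the theorem of~\cite{GPS}, in both its forms. More generally, (H2) holds for some constant $s_0$ as soon as $|\partial S|\ge cD|S|^{1/2+c}$ for a fixed $c>0$ and all $|S|\le n/2$. This includes regular expanders of any degree and the tori $\mathbb Z_\ell^d$ with fixed $d\ge3$.

\noindent(b) Condition (H1) matters only for bounded $D$. It follows from (H2) when $D\ge2s_0$, since $|\partial S|\ge|S|(D-|S|+1)$. It excludes sets that are as likely to be cut off as a single vertex is.
\medskip

The next theorem shows that the order of the bound in (H2) cannot be lowered, even if we ask for the formula at a single value of $p$. We do not determine the best constant $C$.

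\begin{thm}\label{thm:sharp}
There are a constant $c>0$ and, for infinitely many $n$, a $D$-regular graph $H$ on $n$ vertices and a value $p=p(n)$ with the following properties. The graph $H$ satisfies (H1), we have $|\partial S|\ge cD\sqrt{|S|\log|S|}$ whenever $1\le|S|\le n/2$, and a.a.s.
\[
T(H_p)<\min\big\{\delta(H_p),\lfloor m(H_p)/(n-1)\rfloor\big\}.
\]
\end{thm}

We record two consequences of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:arb}
Under the hypotheses of Theorem~\ref{thm:main}, a.a.s.\ $A(G_m)=\lceil m/(n-1)\rceil$ for every $m$ such that $\delta(G_m)\ge m/(n-1)$.
\end{cor}

\begin{cor}\label{cor:cube}
The conclusion of Theorem~\ref{thm:main} holds when $H$ is the hypercube of dimension $D\to\infty$. Let $p^*\approx0.916$ be the root in $(0,1)$ of
\[
I(p):=\Big(1-\frac p2\Big)\log\frac{1-p/2}{1-p}-\frac p2\log2=\log 2 .
\]
For fixed $p\in(0,1)$, a.a.s.
\begin{itemize}
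\item[(i)] $T(H_p)=\delta(H_p)<\lfloor m(H_p)/(n-1)\rfloor$ if $p<p^*$; and
\item[(ii)] $T(H_p)=\lfloor m(H_p)/(n-1)\rfloor<\delta(H_p)$ if $p>p^*$.
\end{itemize}
\end{cor}

Section~\ref{sec:tools} contains a deterministic criterion for equality in~\eqref{eq:trivial} and an approximation result for the cuts of $H$. In Section~\ref{sec:prop} we use the second to verify the first when $D$ is large. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and the corollaries in Section~\ref{sec:cor}.

\section{Deterministic tools}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:main} we assume that $H$ satisfies (H1) and (H2), with $C\ge4$ and, without loss of generality, $s_0\ge3$. We take $n$ large in terms of all constants. Unless stated otherwise, the constants implicit in $O(\cdot)$ are absolute; in particular they do not depend on $C$ or $s_0$.

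Put $a(S)=|\partial S|/D$. This function takes at most $n^2$ values. The sets $\emptyset$ and $V$ are called \emph{trivial}, and (H1) gives $a(S)\ge1$ for all other sets. The \emph{distance} between two sets $S,S'$ is $|S\sd S'|$. For a spanning subgraph $G$ of $H$, let $d_G(S)$ be the sum of the degrees in $G$ of the vertices of $S$, and let $c_G(S)=|\partial S\cap E(G)|$. For a partition $\cP$ of $V$, let $m(\cP)$ be the number of edges of $G$ that join different parts.

\begin{thm}[Tutte~\cite{Tutte}, Nash-Williams~\cite{NW61}]\label{thm:nw}
A graph $G$ has $k$ edge-disjoint spanning trees if and only if $m(\cP)\ge k(|\cP|-1)$ for every partition $\cP$ of its vertex set. In particular, this holds if $G$ is $2k$-edge-connected.
\end{thm}

Fix $0<\zeta<1/2$. A set $S$ is \emph{smooth} if every vertex has at least $\zeta D$ neighbours in $H$ on its own side of the partition $\{S,V\setminus S\}$. For $S,X\subseteq V$, let $F(S,X)$ consist of the edges of $H$ inside $X$ and the edges of $\partial S\cap\partial X$. Since $\partial(S\sd X)=\partial S\sd\partial X$, every spanning subgraph $G$ satisfies
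\begin{equation}\label{eq:flip}
c_G(S\sd X)=c_G(S)+d_G(X)-2|F(S,X)\cap E(G)|.
\end{equation}

Our first proposition requires concentration only on smooth sets.

\begin{prop}\label{prop:pack}
Let $0<\theta\le1/10$, $\eps=\theta^2/2000$ and $\mu\ge\eps^{-2}$. Let $G$ be a spanning subgraph of $H$ with $m$ edges, and suppose that $k=\min\{\delta(G),\lfloor m/(n-1)\rfloor\}\ge1$. Call a vertex \emph{light} if its degree in $G$ is at most $k+\theta\mu$. Assume the following.
\begin{itemize}
\item[(a)] All degrees in $G$ are at most $100\mu$, and $m/(n-1)\le0.6\mu$.
\item[(b)] Every nontrivial smooth set $S$ satisfies $a(S)\ge1/\eps$,
\[
|c_G(S)-\mu a(S)|\le\eps\mu a(S)\quad\text{and}\quad \big|d_G(S)-2m|S|/n\big|\le\eps\mu a(S).
\]
\item[(c)] If $S$ is smooth and $|F(S,X)|\le\zeta D|X|$, then $|F(S,X)\cap E(G)|\le\eps\mu(a(S)+|X|)$.
\item[(d)] No two light vertices are adjacent in $G$ or have a common neighbour in $G$. For each smooth $S$, at most $\eps a(S)$ light vertices are incident with $\partial S\cap E(G)$.
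\end{itemize}
Then $T(G)=k$.
\end{prop}

The second proposition is where the precise form of (H2) is used.

\begin{prop}\label{prop:net}
Let $M\ge(Cs_0)^2$ and $2C^2M\le\alpha\le n/2$. There is a family $\cZ_\alpha$ of sets $Z\subseteq V$, each with $a(Z)\le\alpha$, that has the following properties.
\begin{itemize}
\item[(i)] Every $S$ with $|S|\le n/2$ and $a(S)=\alpha$ is within distance $2M\alpha$ of a member of $\cZ_\alpha$.
\item[(ii)] $|\cZ_\alpha|\le n^{O(\alpha/(C^2M))}$.
\item[(iii)] Let $\xi$ be a random real function on the subsets of $V$ such that $\xi(\emptyset)=0$ and
\begin{equation}\label{eq:incr}
\pr\Big(|\xi(S)-\xi(S')|>\sqrt{|S\sd S'|\,x}+x\Big)\le2n^{-x}\qquad\text{for all $S,S'$ and $x>0$.}
\end{equation}
Then, with probability at least $1-n^{-20}$, we have $|\xi(Z)|=O(\alpha/C)$ for all $Z\in\cZ_\alpha$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:pack}]
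Given $S\subseteq V$, choose $S^*$ to minimise $a(S^*)+(1-2\zeta)|S\sd S^*|$. The set $S^*$ is smooth, because moving a vertex with fewer than $\zeta D$ neighbours on its side would lower $a(S^*)$ by more than $1-2\zeta$. Put $X=S\sd S^*$, let $Y$ be the set of non-light vertices of $X$, and define
\[
\nu(S)=a(S^*)+|Y|.
\]
By minimality, $a(S^*\sd Y)\ge a(S^*)+(1-2\zeta)|Y|$. By~\eqref{eq:flip} for $H$, this says that $|F(S^*,Y)|\le\zeta D|Y|$. So (c) gives $|F(S^*,Y)\cap E(G)|\le\eps\mu\nu(S)$.

Any other edge of $F(S^*,X)\cap E(G)$ has a light end, and either lies in $\partial S^*$ or has its other end in $Y$. Light vertices have degree at most $\mu$. So by (d) there are at most $\eps\mu a(S^*)+|Y|\le\eps\mu\nu(S)$ such edges. Now~\eqref{eq:flip} and (b) give
\begin{equation}\label{eq:cut}
c_G(S)\ge\mu a(S^*)+d_G(X)-5\eps\mu\nu(S).
\end{equation}
Let $G'$ be obtained from $G$ by deleting all edges at light vertices. Then $c_{G'}(S)=c_{G'}(S^*\sd Y)$ and $(1-2\eps)\mu a(S^*)\le c_{G'}(S^*)\le(1+\eps)\mu a(S^*)$. Non-light vertices have degree at least $k+\theta\mu-1\ge\theta\mu$ in $G'$. Applying~\eqref{eq:flip} to $G'$, we obtain
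\begin{equation}\label{eq:cutprime}
\theta\mu\nu(S)/2\le c_{G'}(S)\le100\mu\nu(S).
\end{equation}

Suppose first that $k\le\theta\mu/4$. If $S$ separates two non-light vertices, then $S^*$ is nontrivial or $Y\ne\emptyset$, so $\nu(S)\ge1$. By~\eqref{eq:cutprime}, the non-light vertices induce a $2k$-edge-connected graph, which has $k$ edge-disjoint spanning trees. Each light vertex has at least $k$ neighbours, none of them light, and can be attached to all $k$ trees as a leaf.

Suppose now that $k>\theta\mu/4$. Let $\cP$ minimise $m(\cP)-k|\cP|$. By Theorem~\ref{thm:nw}, it suffices to show that $m(\cP)\ge k(|\cP|-1)$. Let $S$ be the union of the parts of size one, and let $S_1,\dots,S_t$ be the other parts. If $t=0$, we are done because $m\ge k(n-1)$. Assume $t\ge1$, and let $e_0$ be the number of edges of $G$ between different sets $S_i$. Then
\begin{equation}\label{eq:partition}
2m(\cP)-2k|S|=\Psi+2e_0,\qquad\text{where }\Psi=d_G(S)+c_G(S)-2k|S|.
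\end{equation}
Write $X^+=S\setminus S^*$ and $X^-=S^*\setminus S$. Since $m\ge k(n-1)$, condition (b) gives $d_G(S^*)-2k|S^*|\ge-\eps\mu a(S^*)-2k|S^*|/n$, and this is also true for trivial $S^*$. Together with~\eqref{eq:cut}, it yields
\[
\Psi\ge\mu a(S^*)+2\sum_{v\in X^+}(d_G(v)-k)+2k|X^-|-\frac{2k|S^*|}{n}-6\eps\mu\nu(S).
\]
We have $2k|S^*|/n\le\mu a(S^*)/2+k|X^-|$. Indeed, this is clear if $S^*=\emptyset$. If $S^*=V$ then $|X^-|\ge|S_1|\ge2$, and otherwise $a(S^*)\ge1/\eps$. Moreover, $d_G(v)-k$ is non-negative for all $v$, and exceeds $\theta\mu$ for $v\in Y$. Hence
\begin{equation}\label{eq:Psi}
\Psi\ge(\theta/4-6\eps)\mu\nu(S)\ge\theta\mu\nu(S)/8\ge\theta c_{G'}(S)/800.
\end{equation}
In particular $\Psi\ge0$, which settles the case $t=1$.

Let $t\ge2$. By the choice of $\cP$, each $S_i$ spans at least $k(|S_i|-1)\ge k|S_i|/2$ edges of $G$. So some vertex has $k$ neighbours in $S_i$, and at least $k-1$ of them are non-light. Thus both $S_i$ and its complement contain at least $k-1\ge1/\eps$ non-light vertices. It follows that $\nu(S_i)\ge1/\eps$ if $S_i^*$ is trivial, and the same bound holds otherwise by (b). By~\eqref{eq:Psi} and~\eqref{eq:cutprime},
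\[
\Psi+2e_0\ge\frac{\theta}{800}\sum_{i=1}^tc_{G'}(S_i)\ge\frac{\theta^2\mu t}{1600\eps}=1.25\mu t\ge2kt.
\]
So~\eqref{eq:partition} gives $m(\cP)\ge k|\cP|$.
\end{proof}

We prepare for the proof of Proposition~\ref{prop:net}. For $s>0$, let
\[
w(s)=\frac{s_0}{s^{1/4}}+\frac{2}{C\sqrt{\log(s+8)}}\qquad\text{and}\qquad\psi(s)=\sqrt s\,w(s).
\]
The function $w(s)$ decreases and $s^{1/4}w(s)$ increases, so
\begin{equation}\label{eq:scale}
\lambda^{1/4}\psi(s)\le\psi(\lambda s)\le\lambda^{1/2}\psi(s)\qquad\text{for }\lambda\ge1.
\end{equation}
By (H1) and (H2), $|S|\le\psi(|S|)a(S)$ whenever $1\le|S|\le n/2$. For $f:V\to[0,\infty)$, put $a(f)=D^{-1}\sum_{uv\in E(H)}|f(u)-f(v)|$. Integrating over the level sets of $f$ gives
\begin{equation}\label{eq:sobolev}
\|f\|_1\le\psi(s)\,a(f)\qquad\text{if the support of $f$ has size at most $\min\{s,n/2\}$.}
\end{equation}

Call a set $S$ \emph{$(\alpha,\gamma,r)$-stable} if $a(S)\le\alpha$, and $a(S')\ge a(S)-\gamma$ for every $S'$ within distance $12r$ of $S$. The point of the next lemma is that the factor $L$ multiplies only $\gamma^2$, and not $\alpha^2$.

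\begin{lem}\label{lem:stable}
Let $\alpha,r>0$ and $0\le\gamma\le\alpha$, and suppose that $W=w(r^2/\alpha^2)\le1$. Let $\cF$ be a non-empty family of $(\alpha,\gamma,r)$-stable sets whose pairwise distances lie in $(r,12r]$. Then
\[
\log|\cF|=O\big(1+W^2(\alpha^2+\gamma^2L)/r\big).
\]
\end{lem}

\begin{proof}
Fix $S_0\in\cF$, let $S$ be a uniformly random member of $\cF$, and put $X=S\sd S_0$. Let $\pi_v=\pr(v\in X)$, and let $\rho(u,v)$ be the probability that $X$ separates $u$ from $v$. Then $\rho$ is a pseudometric, and
\[
|\pi_u-\pi_v|\le\rho(u,v),\qquad\sum_v\pi_v\le12r,\qquad\frac1D\sum_{uv\in E(H)}\rho(u,v)=\ex\,a(X)\le2\alpha.
\]
We shall find a set $R$ such that $X\cap R$ has small entropy and nearly determines $X$.

\emph{Step 1: edges between unlikely vertices.} We claim that, for every $t>0$,
\begin{equation}\label{eq:rare}
\frac1D\sum_{uv\in E(H):\ \pi_u,\pi_v\le t}\rho(u,v)\le\gamma+8\alpha\sqrt t.
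\end{equation}
For $y>0$, let $X_y=\{v\in X:\pi_v>y\}$. Stability gives $a(S_0\sd X)-a(S_0\sd X_y)\le\gamma$, and therefore
\[
|\partial X|-|\partial X_y|\le\gamma D+2|\partial S_0\cap(\partial X\sd\partial X_y)|.
\]
An edge lies in $\partial X\sd\partial X_y$ with probability at most $2y$. Hence
\begin{equation}\label{eq:trunc}
\ex\big(a(X)-a(X_y)\big)\le\min\{\gamma+4\alpha y,\,2\alpha\}\le\gamma+4\alpha\sqrt y.
\end{equation}
Consider an edge $uv$ with $\pi_v\le\pi_u$, and let $g(y)=\pr(uv\in\partial X)-\pr(uv\in\partial X_y)$. Then $g(y)=0$ for $y<\pi_v$, and $g(y)=\rho(u,v)$ for $y\ge\pi_u$. In between, $g(y)=\rho(u,v)-\pi_u\ge-\pi_v$. So $t\int_t^\infty g(y)y^{-2}\,dy$ equals $\rho(u,v)$ if $\pi_u\le t$, and otherwise it is at least $t(\rho(u,v)-\pi_u+\pi_v)/\pi_u\ge0$. Integrating~\eqref{eq:trunc} against $ty^{-2}\,dy$ over $[t,\infty)$ proves~\eqref{eq:rare}.

\emph{Step 2: the cost of forgetting one vertex.} For $R\subseteq\{v:\pi_v>0\}$, define
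\[
\varphi_R(v)=\min\Big\{\pi_v,\ \min_{x\in R}2\rho(v,x)\Big\}.
\]
For $x\in R$, let $f_x=\varphi_{R\setminus\{x\}}-\varphi_R\ge0$, and let $V_x$ be its support. If $v\in V_x$, then $x$ is the unique point of $R$ nearest to $v$, and $2\rho(v,x)<\pi_v$. So the sets $V_x$ are disjoint, and $\pi_v/2\le\pi_x\le3\pi_v/2$ for $v\in V_x$. Also $|f_x(u)-f_x(v)|\le4\rho(u,v)$, and at most two of the functions $f_x$ vary along any one edge. We claim that
\begin{equation}\label{eq:tail}
\sum_{x\in R:\ \pi_x\le t}a(f_x)\le8\gamma+132\,\alpha t^{1/4}\qquad\text{for all }t>0.
\end{equation}
We may assume $t\le1$. If $\pi_x\le t$, then $f_x(v)\le\pi_v\le2t$ on $V_x$. By~\eqref{eq:rare}, the edges with $\pi_u,\pi_v\le4\sqrt t$ contribute at most $8(\gamma+16\alpha t^{1/4})$ to the sum. Any other edge $uv$ meeting $V_x$ has $\rho(u,v)\ge2\sqrt t$, so $|f_x(u)-f_x(v)|\le2t\le\sqrt t\,\rho(u,v)$. These edges contribute at most $4\alpha\sqrt t$, and~\eqref{eq:tail} follows.

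Let $\ell_x=\min\{\log(e/\pi_x),2L\}\ge1$ and $\Lambda(s)=\alpha\psi(s)+\gamma\psi(sL)$. By~\eqref{eq:scale}, $\psi(s\ell_x)>y$ implies $\pi_x\le\exp(1-y^2/\psi(s)^2)$. So, for every $s>0$,
\begin{equation}\label{eq:cost}
\sum_{x\in R}\psi(s\ell_x)\,a(f_x)\le\int_0^{\psi(2sL)}\Big(8\gamma+132\,\alpha\, e^{(1-y^2/\psi(s)^2)/4}\Big)dy=O(\Lambda(s)).
\end{equation}

\emph{Step 3: choosing $R$.} Give $x$ the weight $h_x=\pi_x\ell_x\le1$, and let $h$ be the total weight of $R$. Suppose that $h\ge4$, and put $s=72r/h$. Since $\sum_x\pi_x|V_x|\le18r$, the points $x\in R$ with $|V_x|>s\ell_x$ have total weight at most $18r/s=h/4$. At most one point has $|V_x|>n/2$. The remaining points have total weight at least $h/2$, and by~\eqref{eq:sobolev} and~\eqref{eq:cost} their norms $\|f_x\|_1$ sum to $O(\Lambda(r/h))$. Hence there is an $x\in R$ whose removal increases $\|\varphi_R\|_1$ by $O(\Lambda(r/h)h_x/h)$.

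Start from $R=\{v:\pi_v>0\}$, for which $\varphi_R=0$, and remove such points one at a time until
\[
h\le h_0:=4+KW^2(\alpha^2+\gamma^2L)/r,
\]
where $K$ is a large absolute constant. The removals made while $2^ih_0<h\le2^{i+1}h_0$ cost $O(\Lambda(2^{-i}r/h_0))$ in total. By~\eqref{eq:scale}, the final set $R$ therefore has $\|\varphi_R\|_1=O(\Lambda(r/h_0))$. For $0<z\le\alpha$, \eqref{eq:scale} also gives
\[
z\,\psi\Big(\frac{r^2}{KW^2z^2}\Big)\le\frac{z\,\psi(r^2/z^2)}{K^{1/4}W}=\frac{r\,w(r^2/z^2)}{K^{1/4}W}\le\frac r{K^{1/4}}.
\]
Using this for $z=\alpha$, and for $z=\gamma$ if $\gamma>0$, we get $\Lambda(r/h_0)\le2K^{-1/4}r$. We fix $K$ so that $\|\varphi_R\|_1\le r/4$.

\emph{Step 4: decoding.} Given $X\cap R$, predict $X$ as follows. If $\varphi_R(v)=\pi_v$, predict $v\notin X$. Otherwise give $v$ the status of its nearest point in $R$. The expected number of errors is at most $r/4$. So with probability at least $1/2$ there are at most $r/2$ errors, and then the prediction identifies $X$, since the possible values of $X$ are more than $r$ apart. The entropy of $X\cap R$ is at most $\sum_{x\in R}\pi_x\log(e/\pi_x)\le h_0+1$, because a term that differs from $h_x$ is at most $1/n$. Fano's inequality gives $\log|\cF|\le h_0+1+\log2+\frac12\log|\cF|$.
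\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
Put $r_j=2^jM\alpha$, and let $J$ be the least integer with $r_J\ge\alpha^2/C^2$. Then $1\le J=O(L)$ and $r_J\le2\alpha^2/C^2$. Since $M\ge(Cs_0)^2$,
\[
W_j:=w(r_j^2/\alpha^2)=w(4^jM^2)\le\frac{3}{C\sqrt{j+1}}\le1.
\]
For each $j<J$ and each multiple $\gamma$ of $1/D$ in $[0,\alpha]$, fix a maximal family $\mathcal N_j(\gamma)$ of $(\alpha,\gamma,r_j)$-stable sets with pairwise distances greater than $r_j$.

Let $S$ be as in (i). Then $|S|\ge\alpha\ge s_0$, so (H2) gives $|S|\le\alpha^2/C^2\le r_J$. For $j\ge0$, let $S_j$ minimise $a(\cdot)$ among the sets within distance $r_j$ of $S$, and put $\gamma_j=a(S_j)-a(S_{j+4})\ge0$. Then $\sum_j\gamma_j\le4\alpha$. Since $13r_j\le r_{j+4}$, the set $S_j$ is $(\alpha,\gamma_j,r_j)$-stable. For $j<J$, choose $Z_j\in\mathcal N_j(\gamma_j)$ within distance $r_j$ of $S_j$, and put $Z_J=\emptyset$. Thus $|S\sd Z_j|\le2r_j$ and $|Z_j\sd Z_{j+1}|\le6r_j$. Let $\cZ_\alpha$ be the family of all sets $Z_0$ that arise in this way. It satisfies (i).

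Call $(\gamma_i,Z_i)_{j\le i<J}$ the \emph{$j$-tail} of $S$, and put $u_i=W_i(\alpha/\sqrt L+\gamma_i)$. Given $Z_{i+1}$, there are at most $n^2$ choices for $\gamma_i$, and then by Lemma~\ref{lem:stable} at most $n^{O(1+u_i^2/r_i)}$ choices for $Z_i$. Assign to a $j$-tail the number
\[
x_j=K\sum_{i=j}^{J-1}(1+u_i^2/r_i).
\]
If $K$ is a large enough absolute constant, the sum of $n^{-x_j}$ over all distinct $j$-tails is at most $n^{-21(J-j)}$. For every $S$ we have
\[
\sum_{i<J}u_i\le\frac{3\alpha}{C\sqrt L}\sum_{i<J}\frac1{\sqrt{i+1}}+\frac3C\sum_{i<J}\gamma_i=O(\alpha/C),
\]
and therefore
\begin{equation}\label{eq:chain}
\sum_{j<J}\sqrt{r_jx_j}\le\sqrt K\sum_{j\le i<J}\big(\sqrt{r_j}+2^{(j-i)/2}u_i\big)=O\Big(\sqrt{r_J}+\sum_{i<J}u_i\Big)=O(\alpha/C).
\end{equation}
In particular $x_j=O(\alpha^2/(C^2r_j))$, so $\sum_jx_j=O(\alpha/(C^2M))$. The number of $0$-tails is at most $n^{\max x_0}$, which proves (ii).

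Finally, apply~\eqref{eq:incr} once for each tail. With probability at least $1-n^{-20}$, we have $|\xi(Z_j)-\xi(Z_{j+1})|\le\sqrt{6r_jx_j}+x_j$ for all $j$ and all $j$-tails. Summing over $j$ and using~\eqref{eq:chain} proves (iii).
\end{proof}

\section{Properties of $H_p$}\label{sec:prop}

In this section $\mu=pD$. The constants are chosen in the following order. First, $\theta$ is a small absolute constant and $\eps=\theta^2/2000$. Next, $\zeta$ is small in terms of $\eps$, and $C$ is large in terms of both. None of these depends on $s_0$. Finally, $M=(Cs_0)^2$, and $D_0$ is large in terms of all the previous constants. \emph{We assume throughout this section that $D\ge D_0$.}

Give the edges of $H$ independent uniform labels in $[0,1]$, and let $H_p$ consist of the edges with label at most $p$. Listing the edges by label gives the process $(G_m)$. Let $\Pi$ be the set of multiples of $n^{-5}$ in $(0,1)$. A.a.s.\ all labels are more than $n^{-5}$ from each other and from $0$ and $1$, and then every $G_m$ equals $H_p$ for some $p\in\Pi$. Define $p_1$ by $(1-p_1)^D=n^{-0.9}$. For $p\ge p_1$ we have $\mu\ge\min\{D,L\}/2\ge\eps^{-2}$.

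\subsection{Concentration}

We need a bound that is effective both for small $p$ and for $p$ close to $1$.

\begin{lem}\label{lem:conc}
Let $0<p<1$, and let $\chi_e$ be the indicator of $e\in E(H_p)$. Suppose that $|c_e|\le1$ and $\sum_ec_e^2\le rD$. Then, for all $x>0$,
\[
\pr\Big(\Big|\sum_ec_e(\chi_e-p)\Big|>3\mu\big(\sqrt{rx}+x\big)\Big)\le2(1-p)^{Dx}.
\]
\end{lem}

\begin{proof}
Let $\tau=-\log(1-p)$ and $y=\tau Dx$. If $p\le0.9$, then $y\le2.6\mu x$. By Bernstein's inequality, the deviation exceeds $\sqrt{2\mu ry}+2y/3$ with probability at most $2e^{-y}$, as required. If $p>0.9$, we use the Kearns--Saul inequality (see~\cite{BK}): for all real $t$,
\[
\ex\,e^{t(\chi_e-p)}\le\exp\Big(\frac{(2p-1)t^2}{4\log(p/(1-p))}\Big).
\]
The right-hand side is at most $e^{t^2/(2\tau)}$. So the deviation exceeds $D\sqrt{2rx}$ with probability at most $2e^{-y}$.
\end{proof}

\subsection{Smooth sets}

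Both sides of a nontrivial smooth set $S$ have more than $\zeta D_0\ge s_0$ vertices. So (H2) gives $a(S)\ge\sqrt{\zeta D_0}\ge2C^2M\ge1/\eps$, and Proposition~\ref{prop:net} applies with $\alpha=a(S)$.

\begin{lem}\label{lem:count}
For $\alpha>0$, the number of smooth sets $S$ with $a(S)=\alpha$ is at most $n^{O(\alpha/(C^2M))}\le n^{\alpha/C}$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:net}, it suffices to fix $Z\in\cZ_\alpha$ and to count the smooth sets $S$ for which $X=S\sd Z$ has size at most $2M\alpha$. Put $d_0=\zeta D/2$, and let $Y$ be the set of vertices incident with at least $d_0$ edges of $\partial Z$. Then $|Y|\le4\alpha/\zeta$. A vertex of $X\setminus Y$ is incident with at least $d_0$ edges outside $\partial S\cup\partial Z$, so it has at least $d_0$ neighbours in $X$.

Select each vertex of $X$ with probability $(\log d_0)/d_0$, and add the vertices of $X\setminus Y$ that have no selected neighbour. Taking expectations shows that there is a set $Q$ of size at most $f=2M\alpha(1+\log d_0)/d_0$ with $X\subseteq Y\cup Q\cup N_H(Q)$. This last set has at most $2M\alpha L^2$ vertices. So there are at most $n^{2f}(eL^2)^{2M\alpha}$ choices for $X$, which is at most $n^{\alpha/(C^2M)}$ because $D_0$ and $n$ are large.
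\end{proof}

\begin{lem}\label{lem:abc}
A.a.s., for all $p\in\Pi$ with $p\ge p_1$, the graph $G=H_p$ satisfies (a), (b) and (c) of Proposition~\ref{prop:pack}.
\end{lem}

\begin{proof}
We show that the failure probability for each $p$ is $O(n^{-10})$. For (a), apply Lemma~\ref{lem:conc} with $x=16$ to each degree (with $r=1$) and to $m=m(G)$ (with $r=n/2$).

For (b), let $\xi(S)=(d_G(S)-2m|S|/n)/(15\mu)$. Given $S$ and $S'$, let $f$ be the function $\mathbf 1_S-\mathbf 1_{S'}$ minus its average over $V$. Since $H$ is regular,
\[
15\mu\big(\xi(S)-\xi(S')\big)=\sum_vf(v)d_G(v)=\sum_{uv\in E(H)}\big(f(u)+f(v)\big)(\chi_{uv}-p).
\]
The coefficients have absolute value at most $4$, and their squares sum to at most $2D|S\sd S'|$. So Lemma~\ref{lem:conc} gives~\eqref{eq:incr}. As $\xi(V\setminus S)=-\xi(S)$, we only need to consider sets with $|S|\le n/2$.

Fix the value $\alpha=a(S)$, and let $x=K\alpha/(C^2M)$ for a large absolute constant $K$. For each smooth $S$ with this value, fix $Z\in\cZ_\alpha$ within distance $2M\alpha$. By Lemmas~\ref{lem:conc} and~\ref{lem:count}, with probability at least $1-n^{-20}$ all these sets satisfy
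\[
|\xi(S)-\xi(Z)|\le\sqrt{2M\alpha x}+x=O(\alpha/C),\qquad|c_G(S)-\mu\alpha|\le3\mu(\sqrt{\alpha x}+x)=O(\mu\alpha/C).
\]
Since $C$ is large, (b) follows from Proposition~\ref{prop:net}(iii) and a union bound over $\alpha$.

Condition (c) holds deterministically if $p\ge1/2$, since $\zeta\le\eps/2$. If $p_1\le p<1/2$, then $\mu\ge L/2$. A given pair $S,X$ with $X\ne\emptyset$ then violates (c) with probability at most
\[
(e\zeta/\eps)^{\eps\mu(a(S)+|X|)}\le n^{-20(a(S)+|X|)},
\]
by the choice of $\zeta$. By Lemma~\ref{lem:count}, these bounds sum to $O(n^{-10})$.
\end{proof}

\subsection{Light vertices}

We use a special case of Finner's inequality~\cite{Finner}. If events $B_1,\dots,B_i$ are determined by independent random variables, and each variable affects at most two of the events, then $\pr(B_1\cap\dots\cap B_i)\le\prod_j\pr(B_j)^{1/2}$.

\begin{lem}\label{lem:light}
A.a.s., every $p\in\Pi$ with $\delta(H_p)\ge1$ satisfies $p\ge p_1$, and for each such $p$ the graph $G=H_p$ satisfies (d) of Proposition~\ref{prop:pack} whenever $m(G)\ge n-1$.
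\end{lem}

\begin{proof}
Let $K=10^4$, define $\hat p$ by $(1-\hat p)^D=n^{-K}$, and put $\hat\mu=\hat pD\le KL$. For $p\ge\hat p$, Lemma~\ref{lem:conc} with $x=10^{-3}$ gives $\pr(\bin(D,p)<0.9\mu)\le2n^{-10}$. In view of (a), a.a.s.\ there are no light vertices for any $p\in\Pi$ with $p\ge\hat p$.

For each integer $1\le k\le0.6\hat\mu$, define $p_k\le\hat p$ by $\pr(\bin(D,p_k)<k)=n^{-0.9}$. For $k=1$ this agrees with the earlier definition. The number of vertices of degree less than $k$ in $H_{p_k}$ has mean $n^{0.1}$. The indicators of two vertices are independent unless they are adjacent in $H$, in which case their covariance is
\[
p_k(1-p_k)\pr\big(\bin(D-1,p_k)=k-1\big)^2\le\frac{\hat p}{1-\hat p}\,n^{-1.8}.
\]
So the variance is at most $n^{0.1}+\hat\mu n^{K/D-0.8}\le2n^{0.1}$. By Chebyshev's inequality, a.a.s.\ $\delta(H_{p_k})<k$ for all the $O(L)$ values of $k$. The case $k=1$ is the first assertion of the lemma.

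Let $U_k$ be the set of vertices of degree at most $k+\theta\hat\mu$ in $H_{p_k}$. Suppose that $p\in\Pi$, $p<\hat p$, and that the parameter of $H_p$ in Proposition~\ref{prop:pack} is $k\ge1$. Then $k\le0.6\hat\mu$ by (a), and $p>p_k$ by the previous paragraph. So all light vertices of $H_p$ belong to $U_k$. It therefore suffices to prove (d), for every $k$, with $U_k$ in place of the light vertices and $H_{\hat p}$ in place of $G$.

Let $B\sim\bin(D,p_k)$ and $j=\lceil\theta\hat\mu\rceil+2\le2\theta\hat\mu$. The ratio $\pr(B=i+1)/\pr(B=i)$ is at most $\hat\mu/((i+1)(1-\hat p))$. Hence, for small enough $\theta$,
\begin{equation}\label{eq:light}
\pr(B\le k+\theta\hat\mu+1)\le n^{-0.9}(1-\hat p)^{-j}\sum_{i\le j}\frac{\hat\mu^i}{i!}\le n^{-0.9+2\theta K}(e/\theta)^{2\theta KL}\le n^{-0.8}.
\end{equation}
Two given vertices both lie in $U_k$ with probability at most $n^{-1.6}$, since the extra $1$ in~\eqref{eq:light} allows us to ignore the edge between them. By Finner's inequality, $i$ given vertices all lie in $U_k$ with probability at most $n^{-0.4i}$. These events are increasing in the labels, whereas the presence of given edges in $H_{\hat p}$ is decreasing. By Harris's inequality, the two kinds of event are negatively correlated.

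It follows that the expected number of paths of length one or two in $H_{\hat p}$ with both ends in $U_k$ is at most $2\hat\mu^2n^{-0.6}$. So a.a.s.\ there is no such path for any $k$.

Now let $S$ be smooth with $a(S)=\alpha>0$, and put $i=\lceil\eps\alpha\rceil$. If $U_k$ spans no edge of $H_{\hat p}$ and $i$ of its vertices are incident with $\partial S\cap E(H_{\hat p})$, then they are incident with $i$ distinct such edges. This has probability at most
\[
\binom{2\alpha D}{i}\hat p^{\,i}n^{-0.4i}\le\big(2e\hat\mu n^{-0.4}/\eps\big)^i\le n^{-0.3\eps\alpha}.
\]
Since $\alpha\ge C^2$ and $C$ is large, Lemma~\ref{lem:count} shows that the sum of these bounds over all $S$ and $k$ is $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The statement about $H_p$ follows from the statement about the process, by the coupling of Section~\ref{sec:prop}. For the process there is nothing to prove at steps where the minimum is zero. We distinguish two ranges of $D$.

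\paragraph{Part 1 ($D\ge D_0$):}
A.a.s.\ each $G_m$ equals $H_p$ for some $p\in\Pi$. By Lemmas~\ref{lem:abc} and~\ref{lem:light}, a.a.s.\ Proposition~\ref{prop:pack} applies, with $\mu=pD$, to all those $G_m$ for which the minimum is positive. This proves the theorem in this range.

\paragraph{Part 2 ($3\le D<D_0$):}
Here $\lfloor m/(n-1)\rfloor\le D/2$. So it suffices to fix $1\le k\le D/2$ and to show that a.a.s.\ every $G=G_m$ with $\delta(G)\ge k$ and $m\ge k(n-1)$ has $T(G)\ge k$. If $k=D/2$, then $G$ lacks at most $k$ edges of $H$. By (H1), $m(\cP)\ge D|\cP|/2-k$ whenever $|\cP|\ge2$, and we are done.

Assume $k<D/2$. Let $j=D-k+1$ and $q=n^{-1/(j+1/2)}$. Call the edges of $H$ outside $H_{1-q}$ \emph{missing}. Since $nq^j\to\infty$ and $H$ has an independent set of size at least $n/(D+1)$, a.a.s.\ some vertex is incident with $j$ missing edges. Then every $G$ under consideration contains $H_{1-q}$.

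Call an edge \emph{tainted} if one of its ends is within distance $s_0$ in $H$ of an end of a missing edge. A \emph{bond} is a set $\partial S$ with $S$ nontrivial and both $H[S]$ and $H[V\setminus S]$ connected; it contains no other non-empty cut. We first show that there is a constant $b_0\ge8k$ such that a.a.s.
\begin{equation}\label{eq:bond}
\text{in every bond with at least $b_0$ edges, at least half of the edges are untainted.}
\end{equation}

Apply Proposition~\ref{prop:net} with a new constant $M$, to be chosen below. Let $\partial S$ be a bond with $|S|\le n/2$ and $a(S)=\alpha\ge2C^2M$. Take $Z\in\cZ_\alpha$ such that $X=S\sd Z$ has size at most $2M\alpha$. Suppose that some component $X'$ of $H[X]$ is not incident with $\partial Z$. Then $X'\neq V$, as $S$ is nontrivial, and $\partial X'\subseteq\partial X\setminus\partial Z\subseteq\partial S$. So $\partial S=\partial X'$. Otherwise, every component of $H[X]$ contains one of the at most $2D\alpha$ ends of edges of $\partial Z$. Exploring $X'$ from one vertex, or $X$ from these ends, shows that each $Z$ gives at most $n2^{4DM\alpha}$ bonds. So there are at most $n^{O(\alpha/(C^2M))}$ bonds of size $D\alpha$.

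There is a constant $\Delta=\Delta(D_0,s_0)$ such that each edge can taint, and can be tainted by, at most $\Delta$ edges. So a given bond of size $D\alpha$ has half of its edges tainted with probability at most $2^{\Delta D\alpha}q^{D\alpha/(2\Delta)}\le n^{-\alpha/(4\Delta)}$. Choosing first $M$ and then $b_0$ large proves~\eqref{eq:bond}.

By (H2), there is a constant $s_1$ such that every cut with at least $s_1$ vertices on each side has at least $b_0$ edges. Let $z(U)$ be the number of missing edges incident with $U$. There is a constant $s_2$ such that a.a.s.\ every set $U$ that is connected in $H$ satisfies
\begin{equation}\label{eq:missing}
z(U)\le|U|/(2s_1)\quad\text{if }|U|\ge s_2,\qquad\qquad z(U)\le j\quad\text{if }|U|<s_2.
\end{equation}
Indeed, there are at most $n(eD)^s$ connected sets of size $s$. The first bound fails with probability at most $\sum_{s\ge s_2}n(eD2^D)^sq^{s/(2s_1)}$, which is $o(1)$ for large $s_2$. The second fails with probability at most a constant times $nq^{j+1}=o(1)$.

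Assume~\eqref{eq:bond} and~\eqref{eq:missing}, and let $\cP$ minimise $m(\cP)-k|\cP|$ in $G$. Its parts are connected. Call a part \emph{large} if it has at least $s_1$ vertices, and \emph{small} otherwise. Let $U$ be a component of the subgraph of $H$ induced by the union of the small parts. It consists of $u\ge|U|/s_1$ parts. Let $\sigma(U)$ be the number of edges of $G$ that join different parts and are incident with $U$, minus $ku$. Each small part is left by at least $D$ edges of $H$, so
\begin{equation}\label{eq:surplus}
\sigma(U)\ge\tfrac12u(D-2k)+\tfrac12|\partial U|-z(U).
\end{equation}
If $z(U)=0$ or $|U|\ge s_2$, this gives $\sigma(U)\ge|\partial U|/4$. The same holds if $s_0\le|U|<s_2$, since then $|\partial U|\ge4D\ge4z(U)$.

In the remaining case $|U|<s_0$ and $1\le z(U)\le j$, so all edges of $\partial U$ are tainted. We check that $\sigma(U)\ge0$. If $|U|=1$, this holds because $\delta(G)\ge k$. Otherwise $|\partial U|\ge D+1$ by (H1). If $u=1$, then $\sigma(U)\ge D+1-j-k=0$. If $u\ge2$, then~\eqref{eq:surplus} gives $\sigma(U)\ge(D-1)/2-k\ge0$.

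Let $t$ be the number of large parts, and let $e_0$ be the number of edges of $G$ between them. Then
\[
m(\cP)-k(|\cP|-t)=e_0+\sum_U\sigma(U)\ge0,
\]
which is enough if $t\le1$. Let $t\ge2$, and let $S$ be a large part. The edges leaving a component of $H-S$ that contains another large part form a bond inside $\partial S$, of size at least $b_0$. So $\partial S$ has at least $4k$ untainted edges. An untainted edge between two large parts contributes $1$ to $e_0$, and one from a large part to a set $U$ accounts for at least $1/4$ of $\sigma(U)$. Hence $e_0+\sum_U\sigma(U)\ge kt$, and Theorem~\ref{thm:nw} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $\kappa>0$ be a small constant. For large $h$, put
\[
q=2^h,\qquad B=q^6,\qquad n=q^2B,\qquad D=B-1,\qquad\lambda=\big\lceil\kappa\sqrt{BL}\,\big\rceil.
\]
The implicit constants in this section do not depend on $\kappa$.

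\paragraph{The host graph:}
Define a multigraph $\Gamma$ on the nodes $(x,y)\in\{0,\dots,q-1\}^2$. Join $(x,y)$ to $(x+1,y)$ by one edge. Call distinct nodes $(x,y)$ and $(x,y')$ \emph{tied} if, for some $i\le h$, we have $2^i\mid x$ and $\lfloor y/2^i\rfloor=\lfloor y'/2^i\rfloor$. Join each tied pair by $q$ parallel edges. The multigraph $\Gamma$ is connected and has maximum degree at most $q^2$.

We claim that a cut of $\Gamma$ with $b\ge1$ edges has a side with at most $2b^2$ nodes. This is clear if $b\ge q$. Otherwise no tied pair is separated, and we choose $i\le h$ with $b<2^i\le2b$. The nodes with $2^i\mid x$ fall into tied groups of size $2^i$. Consecutive groups in the same rows are joined by $2^i>b$ disjoint paths, and the whole column $x=0$ is tied. So all these nodes lie on one side. Each node on the other side is fewer than $2^i$ steps to the right of a cut edge, so there are at most $b2^i\le2b^2$ such nodes.

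To form $H$, replace each node by a \emph{block} of $B$ vertices. If two nodes are joined by $i$ edges, put an $i\lambda$-regular bipartite graph between their blocks. Each vertex now has degree at most $q^2\lambda\le0.1B$, and the degree is constant on each block. Since $B$ is even, we can put a regular graph inside each block so that all degrees become $D$. These inner graphs have degree at least $0.8B$.

Let $1\le|S|\le n/2$, let $\tilde S$ be the union of the blocks in which $S$ has more than half of the vertices, and put $z=|S\sd\tilde S|$. At least $0.3Bz$ edges of $\partial S$ lie inside blocks, and at least $|\partial\tilde S|-0.1Bz$ lie between blocks. So $|\partial S|\ge|\partial\tilde S|+0.2Bz$. If $z\ge|S|/2$, then $|\partial S|\ge0.1B|S|$. Otherwise $\tilde S$ and its complement both have at least $|S|/2$ vertices, and the claim gives
\[
|\partial S|\ge\lambda B\sqrt{|S|/(4B)}\ge\tfrac12\kappa B\sqrt{|S|L}.
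\]
This proves the isoperimetric inequality with $c=\kappa/2$. Condition (H1) follows as in Remark (b) of Section~\ref{sec:results}.

\paragraph{Sets with small boundary:}
A \emph{square} of level $i$ is a set of nodes $[x2^i,(x+1)2^i)\times[y2^i,(y+1)2^i)$ with $x,y$ integers. We define its \emph{admissible} subsets recursively. At level $0$, the only admissible subset is the square itself. A square of level $i+1$ has a lower and an upper half, each made of a left and a right square of level $i$. In each half we choose either an admissible subset of the left square, or the whole left square together with an admissible subset of the right square. The union of the two choices is admissible.

An admissible set meets each row of its square in a non-empty initial segment. Two tied nodes in a square of level $i+1$ lie either in its first column or in a common square of level $i$. So, by induction, an admissible set separates no tied pair of its square. An admissible subset of the square of level $h$ is therefore left by at most $q$ edges of $\Gamma$.

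\paragraph{A dense set in $H_p$:}
Let $k=\lceil5L\rceil$, $\mu=2k+L/\sqrt n$, $p=\mu/D$ and $G=H_p$. By the inequalities of Chernoff and Chebyshev, a.a.s.
\begin{equation}\label{eq:km}
\delta(G)\ge k\qquad\text{and}\qquad kn\le m(G)\le kn+L\sqrt n.
\end{equation}
We show that a.a.s.\ $T(G)<k$.

Mark exactly $B^2/4$ edges inside each block. Give each node a weight equal to the number of its marked edges present in $G$, minus the mean of that number. The weights are independent centred binomial variables with a common variance $\sigma^2=\Theta(BL)$. Let $\Phi_i$ be the maximum weight of an admissible subset of a square of level $i$, so that $\ex\Phi_0=0$.

Consider one half of a square of level $i+1$. Let $\Phi$ and $\Phi'$ be the maxima for its left and right squares, and let $Y$ be the total weight of the left square. Put $\Xi=Y+\Phi'-\Phi$, which has mean zero. Then
\[
\ex\Phi_{i+1}=2\,\ex\max\{\Phi,\,Y+\Phi'\}=2\,\ex\Phi_i+\ex|\Xi|.
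\]
Apply Jensen's inequality twice, conditioning once on the left square and once on the right. Since $\Phi$ and $\Phi'$ have the same distribution, this gives
\[
2\,\ex|\Xi|\ge\ex|Y-\Phi+\ex\Phi|+\ex|\Phi-\ex\Phi|\ge\ex|Y|=\Omega(2^i\sigma).
\]
Hence $\ex\Phi_h=\Omega(h2^h\sigma)=\Omega(L^{3/2}\sqrt n)$. Changing one weight by $t$ changes $\Phi_h$ by at most $|t|$. So, by the Efron--Stein inequality, the variance of $\Phi_h$ is at most $q^2\sigma^2=O(nL)$. Thus a.a.s.\ $\Phi_h=\Omega(L^{3/2}\sqrt n)$.

Let $S$ be the union of the blocks of an admissible set of weight $\Phi_h$, chosen as a function of the marked edges. Given $S$, the number of unmarked edges of $G$ inside $S$ has variance $O(nL)$, so a.a.s.\ it is within $L\sqrt n$ of its mean. Moreover, $p|\partial S|\le pq\lambda B=O(\kappa L^{3/2}\sqrt n)$. If $\kappa$ is small enough, then a.a.s.\ the number of edges of $G$ inside $S$ is at least
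\[
\tfrac12\mu|S|-\tfrac12p|\partial S|+\Phi_h-L\sqrt n>k|S|+L\sqrt n.
\]
Let $\cP$ consist of $S$ and the singletons outside $S$. By~\eqref{eq:km}, $m(\cP)<k(n-|S|)=k(|\cP|-1)$. So $T(G)<k$ by Theorem~\ref{thm:nw}, whereas both terms of the minimum are at least $k$.\qed

\section{Proofs of Corollaries~\ref{cor:arb} and~\ref{cor:cube}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:arb}]
Let $k=\lceil m/(n-1)\rceil\le\delta(G_m)$. Clearly $A(G_m)\ge k$. If $k(n-1)\le Dn/2$, we argue as in~\cite{GPS}: by Theorem~\ref{thm:main}, the graph $G_{k(n-1)}\supseteq G_m$ is a union of $k$ spanning trees. Otherwise $k\ge(D+1)/2$. Any $s\ge1$ vertices span at most $\min\{Ds/2,\binom s2\}\le(D+1)(s-1)/2\le k(s-1)$ edges. By Nash-Williams's theorem~\cite{NW64}, a graph with this property is a union of $k$ forests.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Harper's inequality~\cite{Harper} gives $|\partial S|\ge|S|\log_2(n/|S|)$. This is at least $D|S|/2$ for $|S|\le\sqrt n$, and at least $|S|$ for $\sqrt n<|S|\le n/2$. Since $D=\log_2n$, (H2) holds for a suitable constant $s_0$, and (H1) follows.

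For fixed $p$, a.a.s.\ $m(H_p)/(n-1)\sim pD/2$. For fixed $0<y<p$ we have $\pr(\bin(D,p)\le yD)=e^{-(J(y)+o(1))D}$, where
\[
J(y)=y\log\frac yp+(1-y)\log\frac{1-y}{1-p}.
\]
Note that $J(p/2)=I(p)$. The function $I$ is convex and positive on $(0,1)$, with limits $0$ and $\infty$ at the ends, so it is strictly increasing. If $p>p^*$, then $J(y)>\log2$ for some $y\in(p/2,p)$, and a union bound shows that a.a.s.\ $\delta(H_p)>yD$. If $p<p^*$, then $J(y)<\log2$ for some $y\in(0,p/2)$. The degrees of the $2^{D-1}$ vertices in one class of the bipartition are independent, so a.a.s.\ $\delta(H_p)\le yD$. Both statements now follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
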